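\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Higher torsion linking invariants and 3-manifolds in $S^4$]{Higher torsion linking invariants and 3-manifolds in $\mathbf{S^4}$}
\author{Claude}
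\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman and Krushkal proved that a triple torsion linking form obstructs embedding rational homology 3-spheres in $S^4$. We extend their theorem to obstructions of every order $n$, defined for all closed oriented 3-manifolds, and we prove a converse: the obstruction of order $n$ vanishes if and only if the manifold is $Y_{n-1}$-equivalent, in the sense of Goussarov and Habiro, to one that embeds in $S^4$. For smooth embeddings the only additional condition is the vanishing of a Rokhlin invariant. Every order gives a new obstruction for rational homology spheres.
\end{abstract}

\maketitle

\section{Introduction}

A closed oriented 3-manifold $M$ embedded in $S^4$, or in an integer homology 4-sphere, has two complementary regions $X,Y$. Its first homology splits as $A\oplus B$, where $A$ and $B$ are the kernels of the maps to $H_1(X)$ and $H_1(Y)$. Hantzsche \cite{Hantzsche} observed in 1938 that the torsion linking pairing $\lambda$ vanishes on the torsion subgroup of each summand. If $M$ is a rational homology sphere, $A$ and $B$ are thus dual Lagrangians. Freedman and Krushkal recently found a second restriction, in terms of their triple torsion linking form $\lambda_3$.

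\begin{theorem}[Freedman--Krushkal \cite{FK}]\label{thm: FK}
If a rational homology 3-sphere is embedded in an integer homology 4-sphere, then $\lambda_3$ is zero on $A$ and on $B$.
\end{theorem}

Stees \cite{Stees} extended the vanishing statement to any bounding rational homology ball with $H_2=0$. Niu \cite{Niu} identified $\lambda_3$ with the mod $p$ triple cup product when $H_1(M)$ has odd prime exponent $p$, and found manifolds obstructed by it for each such $p$. These results all concern order three. An obstruction theory of arbitrary order, related to Bing doubles of the Borromean rings, was anticipated in \cite[Section 8.2]{FK}. We construct such a theory and determine exactly what it detects.

Let $\pi=\pi_1M$, with lower central series $\pi=\gamma_1\pi\supset\gamma_2\pi\supset\cdots$. A {\em lift of class $c\geq1$} of a subgroup $A\subset H_1(M)$ is a normal subgroup $\wt A\subset\pi$, with image $A$ in $H_1(M)$, such that
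\begin{equation}\label{eq: lift}
\wt A\cap\gamma_2\pi\,=\,[\pi,\wt A]\,\gamma_{c+1}\pi .
\end{equation}
The group $\pi/\wt A$ is then nilpotent of class at most $c$. There is exactly one lift of class one, and for a rational homology sphere there are finitely many of each class.

For a group $P$ write $\Omega(P)=\Omega_3^{\rm Spin}(BP)$. For $m\geq3$, consider the $m$-component links obtained from the Borromean rings by Bing doubling one component at a time. Let $\T_m(P)\subset\Omega(P)$ be generated by the 0-surgeries on these links, with all spin structures and all maps to $BP$. Given a spin structure $s$ on $M$, the {\em linking invariant of order $n\geq 2$} of a lift is
\[
\Lambda_n(\wt A)\,:=\,[M,s]\,\in\,\Omega(\pi/\wt A)\,/\,\T_{n+1}(\pi/\wt A).
\]
For a lift of class $c$ and $n=2c+1$ the denominator is zero (Lemma \ref{lem: T zero}).

\begin{theorem}\label{thm: vanishing}
Let $M$ be a closed oriented 3-manifold, embedded in an integer homology 4-sphere and given the induced spin structure. For every $c$, the kernels $A$ and $B$ have lifts of class $c$ on which all $\Lambda_n$ vanish.
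\end{theorem}

The case $c=1$, $n=3$ contains Theorem \ref{thm: FK}, see Proposition \ref{prop: lambda3}. Our main result is a converse. Recall that {\em $Y_d$-equivalence} \cite{Goussarov, Habiro} is generated by surgeries on tree claspers with $d+2$ leaves. Equivalently, one cuts along a surface and reglues by an element of the $d$-th lower central subgroup of its Torelli group. These relations become finer as $d$ grows, and $Y_d$-equivalent manifolds have the same Goussarov--Habiro finite type invariants of degree less than $d$. See \cite{Massuyeau} for a survey.

\begin{theorem}\label{thm: main}
Let $M$ be a closed oriented 3-manifold and $n\geq2$. Fix any $c$ with $\lfloor n/2\rfloor\leq c\leq n-1$. The following are equivalent.
\begin{enumerate}
\item For some spin structure $s$, there is a splitting $H_1(M)=A\oplus B$ with lifts $\wt A,\wt B$ of class $c$ such that $\Lambda_n(\wt A)=0$ and $\Lambda_n(\wt B)=0$.
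\item $M$ is $Y_{n-1}$-equivalent to a manifold that embeds in $S^4$.
\item $M$ is $Y_{n-1}$-equivalent to a manifold that embeds in an integer homology 4-sphere.
\end{enumerate}
For $n\geq3$ the same holds for smooth embeddings, if one requires in {\rm(1)} that the Rokhlin invariant of $(M,s)$ be zero in $\Z/16$.
\end{theorem}

Thus no embedding obstruction that is invariant under $Y_{n-1}$-equivalence is stronger than (1). The theorem also bears on the proposal of \cite{Freedman} to distinguish $S^4$ from a homotopy 4-sphere by the 3-manifolds they contain.

\begin{corollary}
If $M$ embeds smoothly in a homology 4-sphere, then for every $d$ it is $Y_d$-equivalent to a manifold that embeds smoothly in the standard $S^4$.
\end{corollary}

Each order beyond three obstructs new manifolds.

\begin{theorem}\label{thm: examples}
Let $n\geq4$ and let $p\geq n$ be prime. There is a rational homology sphere $M$ with $H_1(M)\cong(\Z/p)^6$ which satisfies condition {\rm(1)} in every order less than $n$, but not in order $n$. In particular, $M$ embeds in no homology 4-sphere, although $\lambda_3$ vanishes on a pair of dual Lagrangians.
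\end{theorem}

{\em Remark.} The words ``$Y_{n-1}$-equivalent to'' cannot be removed from Theorem \ref{thm: main}, even if (1) holds for all $n$; see Remark \ref{rem: limit}.

Fundamental classes in nilpotent quotients have been studied by Turaev \cite{Turaev}, Cochran--Gerges--Orr \cite{CGO} and Cha--Orr \cite{CO}. Condition \eqref{eq: lift} comes from the methods of Stallings \cite{Stallings} and Dwyer \cite{Dwyer}; see \cite{Hillman} for earlier uses of nilpotent quotients in the embedding problem. A precedent for Theorem \ref{thm: main} is Ng's result \cite{Ng} that finitely many Vassiliev invariants cannot distinguish a knot of Arf invariant zero from the ribbon knots.

The embedded manifolds we construct are 0-surgeries on a union of two unlinks. As in \cite{GL}, such a manifold embeds smoothly in $S^4$: one surgers the equator along two families of disks, pushed into opposite hemispheres. Section \ref{sec: model} finds a manifold of this form that is spin bordant to $M$ over a nilpotent quotient. Sections \ref{sec: sliding} and \ref{sec: proof} absorb the handles of the bordism into the two unlinks. Theorem \ref{thm: vanishing} is proved in Section \ref{sec: vanishing}, and Theorem \ref{thm: examples} in Section \ref{sec: examples}.

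{\bf Convention.} Manifolds are connected and oriented, and embeddings are locally flat unless called smooth. Homology has integer coefficients unless indicated otherwise, and $\tau$ denotes the torsion subgroup. Surgery on a framed link $K\subset N$ yields $N_K$, and $|K|$ is the number of components. Meridians have the framing given by their disks.

\section{Trees, surgery, and bordism}\label{sec: trees}

A {\em tree} $T\subset M$ means a tree clasper \cite{Habiro, GGP}. Its $m$ leaves are framed knots and its regular neighborhood $V$ is a handlebody of genus $m$. Surgery on $T$ produces a manifold $M^T$ by replacing $V$ with a homology handlebody $V^T$, which has the same boundary and the same kernel on $H_1(\partial V)$. We use the following facts from \cite{Habiro, GGP}.

\begin{enumerate}[label=(T\arabic*)]
\item Surgery on a tree with two leaves is surgery on the link obtained by clasping the leaves along the edge. If one leaf is a meridian of a knot, the effect is to band sum the knot with the other leaf.
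\item A branch with at least two leaves may be replaced by a single leaf without changing the surgery. The new leaf is null-homologous and 0-framed in a neighborhood of the branch, and represents the corresponding iterated commutator of the old leaves.
\item For $m\geq 3$, the manifolds $D_T:=V^T\cup-V$ are the 0-surgeries in the definition of $\T_m$, with the leaves as meridians. This family is closed under reversal of orientation. The longitudes of these links lie in $\gamma_{m-1}$ of the link group.
\item Inserting in a link a braid from $\gamma_j$ of the pure braid group, $j\geq2$, is realized by surgeries on trees with $j+1$ leaves in the link complement. The Borromean braid corresponds to a single tree whose leaves are meridians of its three strands.
\end{enumerate}

Suppose $M$ is closed and spin, and let $\phi\colon\pi_1M\to P$ be a homomorphism to a nilpotent group. The spin structure on $M\setminus V$ extends uniquely over $M^T$. If $\phi|_{\pi_1V}$ extends over $\pi_1D_T$, then $\phi$ also passes to $M^T$. The extension is unique, since $\pi_1(\partial V)$ generates every nilpotent quotient of $\pi_1V^T$. The usual cut and paste bordism gives
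\begin{equation}\label{eq: change}
[M^T]-[M]\,=\,[D_T]\,\in\,\Omega(P).
\end{equation}
The right side depends only on the restrictions of $\phi$ and of the spin structure to $V$. Note also that $\#^rS^1\times S^2$ represents zero in $\Omega(P)$ for any map and any spin structure, since both extend over $\natural^rS^1\times D^3$.

For $k\geq2$, call a framed link in a compact 3-manifold $N$ {\em $k$-admissible} if its components lie in $\gamma_k\pi_1N$ and its linking matrix is even and unimodular. Its {\em signature} is that of the matrix. The next two lemmas are spin versions of results in \cite{CGO}.

\begin{lemma}\label{lem: admissible}
Let $K\subset N$ be $k$-admissible, and let $W$ be the trace of surgery on $K$. The meridians of $K$ lie in $\gamma_k\pi_1N_K$, and both ends of $W$ induce isomorphisms on $\pi_1/\gamma_k$. Each spin structure on $N$ extends uniquely over $W$.
\end{lemma}

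\begin{proof}
Let $G=\pi_1N_K$ and let $G_0$ be the normal closure of the meridians. In $\pi_1(N\setminus K)$, each framed longitude is an element of $\gamma_k$ times a product of conjugates of meridians. The total exponents of the meridians form a row of the linking matrix. The longitudes die in $G$, so unimodularity gives $G_0\subset[G,G_0]\gamma_kG$. By iteration, $G_0\subset\gamma_kG$. The second assertion follows because $\pi_1W=G/G_0=\pi_1N/\ncl{K}$. The last holds because the components are null-homologous and evenly framed.
\end{proof}

\begin{lemma}\label{lem: bordism}
Let $N_0,N_1$ be compact spin 3-manifolds with a common boundary, and with maps to $B\Gamma$ that are onto on $\pi_1$. If they are spin bordant over $\Gamma$ rel boundary, then some such bordism is the trace of surgery on a link in $N_0$. If both maps induce isomorphisms $\pi_1N_i/\gamma_k\cong\Gamma$, this link is $k$-admissible.
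\end{lemma}

\begin{proof}
Take a bordism with handles of index $1,2,3$ only. Close up the core of each 1-handle by an arc in $N_0$ to get a circle that is trivial in $\Gamma$. Surgery on this circle, framed compatibly with the spin structure, trades the 1-handle for a 2-handle. Treat the 3-handles in the same way, starting from $N_1$.

Under the last hypothesis the attaching link lies in $\gamma_k\pi_1N_0$. Its linking matrix is even because the trace is spin. The cokernel of the matrix is the kernel of $H_1(N_1)\to H_1(\Gamma)$, which is zero.
\end{proof}

\begin{lemma}\label{lem: Y}
Surgery on a tree with $d+2$ leaves, $d\geq1$, preserves $\pi_1M/\gamma_{d+1}$. For $d\geq2$ it preserves the Rokhlin invariant. If $\phi\colon\pi_1M\to P$ is onto and $P$ has class at most $d$, then the changes of $[M]\in\Omega(P)$ produced by sequences of such surgeries are exactly the elements of $\T_{d+2}(P)$.
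\end{lemma}

\begin{proof}
By (T3), the inclusions of $V$ and $V^T$ in $D_T$ induce isomorphisms on $\pi_1/\gamma_{d+1}$. By van Kampen's theorem, so do the inclusions of $M$ and $M^T$ in $M\cup_{\partial V}V^T$. If $d\geq2$, some edge has at least two leaves on each side. By (T1) and (T2) the surgery is then along a 2-admissible link of signature zero, which preserves the Rokhlin invariant.

The last assertion follows from \eqref{eq: change}. Indeed, the choice of the leaves and their framings realizes any homomorphism $\pi_1V\to P$ and any spin structure on $V$.
\end{proof}

\begin{lemma}\label{lem: T zero}
If $P$ has class at most $c$ and $m\geq2c+2$, then $\T_m(P)=0$.
\end{lemma}

\begin{proof}
Put $k=c+1$. Let $T$ have $m\geq2k$ leaves, let $F$ be free on the leaves, and let $\Gamma=F/\gamma_kF=\pi_1D_T/\gamma_k$. It suffices to show that $\theta:=[D_T]\in\Omega(\Gamma)$ is zero for every spin structure. Regard $D_T$ as surgery on $T$ in the double $\#^mS^1\times S^2$ of $V$. If some edge has at least $k$ leaves on each side, this is surgery on a $k$-admissible link, and $\theta=0$ by Lemma \ref{lem: admissible}.

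Otherwise, direct each edge toward the side with at least $k$ leaves. A sink is a trivalent vertex whose three branches have fewer than $k$ leaves each. Hence each branch has at least two leaves, and any two have more than $k$ together. Replace the branches by single leaves to get a tree $T'$. Its three leaves commute in $\Gamma$, and $D_{T'}$ is the 3-torus, so \eqref{eq: change} gives $\theta=[D_{T'}]$.

Let $r_i$ be the endomorphism of $\Gamma$ killing the $i$-th generator and fixing the others. It kills one leaf of $T'$. That leaf is null-homologous and 0-framed in $V$, so attaching a 2-handle along it gives a spin bordism from $D_{T'}$ to $\#^2S^1\times S^2$. Therefore $r_i\theta=0$, and the idempotent $e=\prod_i(1-r_i)$ fixes $\theta$.

Igusa and Orr \cite{IO} proved that $H_3(F/\gamma_{2k-1}F)\to H_3(F/\gamma_kF)$ is zero. By (T3), $\theta$ therefore lies in the kernel of $\Omega(\Gamma)\to H_3(\Gamma)$. The Atiyah--Hirzebruch spectral sequence filters this kernel naturally by subquotients of $H_1(\Gamma;\Z/2)$ and of $H_2(\Gamma;\Z/2)=(\gamma_kF/\gamma_{k+1}F)\otimes\Z/2$. Both groups are spanned by elements involving fewer than $m$ generators, so $e$ kills them. Thus $\theta=e^2\theta=0$.
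\end{proof}

\section{Proof of Theorem \ref{thm: vanishing} and relation with $\lambda_3$}\label{sec: vanishing}

For any normal subgroup $\wt A\subset\pi$, the five term exact sequence gives a natural isomorphism
\begin{equation}\label{eq: five}
(\wt A\cap\gamma_2\pi)/[\pi,\wt A]\,\cong\,\coker\big(H_2(\pi)\to H_2(\pi/\wt A)\big).
\end{equation}
Suppose $P=\pi/\wt A$ has class at most $c$, and apply \eqref{eq: five} to both $\wt A$ and $\wt A\gamma_c\pi$. This shows that \eqref{eq: lift} is equivalent to the condition
\begin{equation}\label{eq: lift H2}
H_2(M)\ \text{and}\ H_2(P)\ \text{have the same image in}\ H_2(P/\gamma_cP).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: vanishing}]
The Mayer--Vietoris sequence gives $H_i(M)\cong H_i(X)\oplus H_i(Y)$ for $i=1,2$. Let $G=\pi_1X$ and $P=G/\gamma_{c+1}G$. The map $\pi\to P$ is onto on $H_1$, hence onto, and its kernel $\wt A$ has image $A$ in $H_1(M)$.

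Applying \eqref{eq: five} to $\gamma_{c+1}G$ and $\gamma_cG$ in $G$, we see that $H_2(G)$ and $H_2(P)$ have the same image in $H_2(P/\gamma_cP)$. Since $H_2(M)\to H_2(X)\to H_2(G)$ is onto, \eqref{eq: lift H2} holds. So $\wt A$ is a lift of class $c$.

The region $X$ is a spin null-bordism of $M$ over $P$. It becomes smoothable after connected sum with closed simply-connected spin manifolds \cite[Section 8.6]{FQ}. Hence $[M]=0\in\Omega(P)$. The same argument applies to $Y$.
\end{proof}

Now let $M$ be a rational homology sphere, and let $t$ be the integer annihilating $H_1(M)$ that is used to define $\lambda_3$.

\begin{proposition}\label{prop: lambda3}
Let $\wt A$ be the class one lift of a Lagrangian $A$. If $\Lambda_3(\wt A)=0$, then $\lambda_3$ vanishes on $A$. The converse holds if $t$ is odd and $H_1(M)/A\cong(\Z/t)^r$.
\end{proposition}

\begin{proof}
Put $x^*=t\lambda(x,\cdot)\in H^1(M;\Z/t)$. By definition \cite[Section 3]{FK}, $t\lambda_3(x,y,z)$ is the cup product of two classes on a surface bounded by $tx$. Modulo $t$, this surface is a cycle dual to $x^*$, and the two classes are the restrictions of $y^*$ and $z^*$. Hence
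\[
t\lambda_3(x,y,z)\,=\,\pm\langle x^*\cup y^*\cup z^*,[M]\rangle\in\Z/t,
\]
as Niu \cite{Niu} showed for $t$ an odd prime. The classes $x^*$ with $x\in A$ are exactly those pulled back from $P=H_1(M)/A$. Since $\T_4(P)=0$, the first assertion follows.

In the second case $\Omega(P)=H_3(P)$, and this group is detected by $H^3(P;\Z/t)$. The latter is generated by triple cup products and by classes $u\cup\beta v$, with $\beta$ the Bockstein. On $[M]$ these give values of $\lambda_3$ and $\lambda$ on $A$.
\end{proof}

\section{An embedded model}\label{sec: model}

Throughout this section $M$ is closed and spin, and $H_1(M)=A\oplus B$. We assume that $\wt A,\wt B$ are lifts of class $c$, and that $[M]$ is zero in both $\Omega(\pi/\wt A)$ and $\Omega(\pi/\wt B)$. Put $k=c+1$.

\begin{proposition}\label{prop: model}
There is a manifold $M_0$, given by 0-surgery on a union of two unlinks $U_1\cup U_2\subset S^3$, such that $M$ is obtained by surgery on a $k$-admissible link $K\subset M_0$. The signature of $K$ modulo $16$ is the Rokhlin invariant of $M$.
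\end{proposition}

Call a closed spin 3-manifold $N$ {\em $k$-free of rank $r$} if $\pi_1N/\gamma_k\cong F/\gamma_kF$, with $F$ free of rank $r$, and $N$ is spin null-bordant over this group. By Lemma \ref{lem: admissible}, $k$-admissible surgery preserves this property.

\begin{lemma}\label{lem: one side}
There is a framed link $R\subset M$ whose components generate $A$, such that the spin structure extends over the trace and $M_R$ is $k$-free of rank $|R|-\rk A+\rk B$.
\end{lemma}

\begin{proof}
Write $P=\pi/\wt A$ as $F/\mathcal R$, with $F=\pi_1(\natural^rS^1\times D^3)$. By Lemma \ref{lem: bordism}, $M$ bounds a spin manifold $W$ over $P$ obtained by attaching 2-handles to $\natural^rS^1\times D^3$. Surgery on circles, which adds pairs of 2-handles, arranges that $\pi_1W=P$.

Let $I$ be the image of $H_2(M)$ in the free abelian group $H_2(W)$. There is an exact sequence
\[
0\to H_2(W)/I\to H_2(W,M)\to A\to0 .
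\]
The torsion subgroup of $H_2(W,M)\cong H^2(W)$ is ${\rm Ext}(H_1(W),\Z)\cong\tau B$. It injects into $H^2(M)\cong H_1(M)$, because $H_1(M)\to H_1(W)$ splits. So $|\tau B|\leq|\tau A|$, and by symmetry equality holds. Thus $\tau H_2(W,M)$ maps isomorphically to $\tau A$, and
\[
0\to H_2(W)/I\to\Hom(H_2(W),\Z)\to A/\tau A\to0
\]
is exact. It follows that $\rk I=\rk A$, and that the intersection form is unimodular on $H_2(W)/I$.

By \eqref{eq: lift H2} we can choose a complement $H$ of $I$ in $H_2(W)$ that maps to zero in $H_2(P/\gamma_cP)$. Slide the 2-handles so that the attaching link is $C\cup C'$, with the handles on $C$ forming a basis of $H$. The linking matrix of $C$ is even and unimodular. By Hopf's formula for $H_2(P/\gamma_cP)$, the components of $C$ lie in $[F,\mathcal R]\gamma_kF$. Hence $\mathcal R=\ncl{C'}[F,\mathcal R]\gamma_kF$, and by iteration $\mathcal R=\ncl{C'}\gamma_kF$. So the components of $C$ lie in $[F,\ncl{C'}]\gamma_kF$. Algebraically cancelling slides over $C'$ put them in $\gamma_kF$ without changing their classes in $H_2(W)$.

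Now $C$ is $k$-admissible, so $(\#^rS^1\times S^2)_C$ is $k$-free of rank $r$. This manifold is $M_R$, where $R$ consists of the belt circles of the handles on $C'$. The trace of $R$ has the same first homology as $W$, so $R$ generates $A$. The Euler characteristic of $W$ gives $|R|-r=\rk A-\rk B$.
\end{proof}

\begin{lemma}\label{lem: two sides}
The spin manifold $M$ is 0-surgery on a link $L_1\cup L_2$ in an integer homology sphere $\Sigma$, such that $\Sigma_{L_i}$ is $k$-free of rank $|L_i|$ for $i=1,2$. Here all spin structures are those that extend over the traces.
\end{lemma}

\begin{proof}
Let $R,S\subset M$ be disjoint links given by Lemma \ref{lem: one side} for $A$ and $B$, and let $r,r'$ be the ranks of $M_R,M_S$. Then $|S|-r=r'-|R|$. Adding a split 0-framed unknot to either link preserves the conclusion of that lemma. So we may assume $|S|=r$ and $|R|=r'$.

Consider the map $\rho\colon H_1(M_R)=\Z^r\to H_1(M)/A$ to the homology of the trace. Its kernel is generated by the meridians of $R$. The components of $S$ define $h\colon\Z^r\to H_1(M_R)$, and $\rho h$ is onto since $S$ generates $B$. Crossing changes between $S$ and $R$ affect neither link separately, and they replace $h$ by any map having the same composition with $\rho$.

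Choose $h'$ with $\rho hh'=\rho$, and add $r$ further unknots to each link. This replaces $\rho$ by $(\rho,0)$ and $h$ by $h\oplus0$. The matrix
\[
\begin{pmatrix}h&1-hh'\\-1&h'\end{pmatrix}
=\begin{pmatrix}1&-h\\0&1\end{pmatrix}\begin{pmatrix}0&1\\-1&h'\end{pmatrix}
\]
is invertible and has the same composition with $(\rho,0)$ as $h\oplus0$. So we may assume that $S$ is a basis of $H_1(M_R)$. Then $\Sigma=M_{R\cup S}$ is a homology sphere. Let $L_1,L_2$ be the cores of the surgery tori of $S,R$ respectively, framed so as to reverse the surgeries. We have $\Sigma_{L_1}=M_R$ and $\Sigma_{L_2}=M_S$. These have first Betti numbers $|L_1|$ and $|L_2|$, so each $L_i$ has zero linking matrix.
\end{proof}

\begin{lemma}\label{lem: unlink}
Let $L$ be a 0-framed link in a homology sphere $\Sigma$, with $\Sigma_L$ $k$-free of rank $|L|$. Surgery on some $k$-admissible link in the exterior of $L$ turns $(\Sigma,L)$ into $S^3$ with a 0-framed unlink.
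\end{lemma}

\begin{proof}
Let $E_L$ be the exterior, let $F$ be free on a set of meridians, and put $\Gamma=F/\gamma_kF$. The maps $\Gamma\to\pi_1E_L/\gamma_k\to\pi_1\Sigma_L/\gamma_k$ are onto. They are isomorphisms because $\Gamma$ is Hopfian. The exterior $E_O$ of the unlink also maps to $B\Gamma$. The two maps and the two spin structures agree on the boundary tori. Filling these tori along the longitudes shows that
\[
[E_L\cup-E_O]=[\Sigma_L]-[\#^{|L|}S^1\times S^2]=0\in\Omega(\Gamma).
\]
Now apply Lemma \ref{lem: bordism}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: model}]
Apply Lemma \ref{lem: unlink} to $L_1$, obtaining a link $K_1$. Finger moves across $L_2$ put its components in $\gamma_k\pi_1(\Sigma\setminus(L_1\cup L_2))$. Then $K_1$ is also $k$-admissible in $M$ and in $\Sigma_{L_2}$. After surgery on $K_1$ we have $\Sigma=S^3$, the link $L_1$ is an unlink $U_1$, and $S^3_{L_2}$ is still $k$-free.

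Next apply Lemma \ref{lem: unlink} to $L_2$, obtaining $K_2$. There is a handlebody $V\subset S^3\setminus L_2$ containing $K_2$, with the components of $K_2$ in $\gamma_k\pi_1V$. Indeed, a handlebody carrying $\pi_1(S^3\setminus L_2)$ has this property for some link homotopic to $K_2$. The homotopy consists of finger moves along arcs followed by an isotopy, and we add these arcs to the handlebody.

Isotope $V$ in $S^3\setminus L_2$, crossing $U_1$ as needed, into a ball disjoint from $U_1$. Surgery on $K_2$ now turns $L_2$ into an unlink $U_2$ and leaves $U_1$ an unlink. Moreover $K_2$ is $k$-admissible in the complement of $U_1\cup L_2$.

Thus two $k$-admissible surgeries lead from $M$ to $M_0=S^3_{U_1\cup U_2}$. By Lemmas \ref{lem: admissible} and \ref{lem: bordism}, a single one leads from $M_0$ to $M$. The spin structure on $M_0$ extends over the 4-ball with 2-handles attached along $U_1\cup U_2$. This manifold has signature zero, which gives the last assertion.
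\end{proof}

\section{Sliding links to unlinks}\label{sec: sliding}

Fix a framed link $U\subset S^3$ and let $E$ be its complement. A framed link in $E$ is {\em trivial} if it is 0-framed and bounds disjoint embedded disks in $E$. A framed link $J\cup J'$ is {\em standard} if its linking matrix, in blocks corresponding to $J$ and $J'$, is $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

\begin{proposition}\label{prop: sliding}
Let $K\subset E$ be a standard link whose components are null-homotopic in $E$. For every $d\geq 1$, the manifold $S^3_{U\cup K}$ is $Y_d$-equivalent to some $S^3_{U\cup J\cup J'}$ in which each of $J$ and $J'$ is trivial in $E$.
\end{proposition}

The proof uses a variant of Habiro's $C_j$-moves in which at least two strands belong to the link being moved.

\begin{definition}\label{def: move}
Let $J\subset E$ be a framed oriented link, and let $D\subset S^3$ be an oriented disk meeting $U\cup J$ transversely in its interior. Choose $b\in D\cap J$, let $S$ be the set of the other intersection points, and let $w\in\pi_1(D\setminus S,b)$. In a collar $D\times[0,1]$, replace the vertical strand through $b$ by the graph of $w$, keeping its framing constant.

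This is a {\em $j$-move} if there are disjoint subsets $S_1,\dots,S_j\subset S$, with $S_1\subset J$, such that $w$ is null-homotopic in $(D\setminus S)\cup S_i$ for each $i$. The move is {\em simple} if $S_1$ is one point. Isotopy in $E$ and $j$-moves generate {\em $j$-equivalence}, denoted $\sim_j$.
\end{definition}

We record four elementary properties.

\begin{enumerate}[label=(M\arabic*)]
\item The inverse of a $j$-move is a $j$-move, and every $j$-move is a composition of simple ones. For the latter, let $r$ be the retraction of the free group $\pi_1(D\setminus S)$ killing the generator at $q\in S_1$. The factors of $w=(w\,r(w)^{-1})\cdot r(w)$ define $j$-moves with $\{q\}$ and $S_1\setminus \{q\}$ in place of $S_1$.
\item The disk may be shrunk to a thin neighborhood of a graph. So a move can be made disjoint from an auxiliary link, or from another move, and disjoint moves commute. In particular, suppose $J\sim_{j+1}\hat J$ and a simple $j$-move takes $J$ to $J^1$. Then a simple $j$-move takes $\hat J$ to a link $(j+1)$-equivalent to $J^1$.
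\item The loop $w$ lies in $\gamma_j\pi_1(D\setminus S)$, since each monomial in the Magnus expansion of $w-1$ contains a letter from every $S_i$.
\item A crossing change between strands of $J$ is a simple 1-move. Hence links that are homotopic in $E$, with framings congruent modulo 2, are 1-equivalent.
\end{enumerate}

Now regard $(D,b,S,w)$ as abstract data satisfying the condition on $w$ in Definition \ref{def: move}, and call $b$ and the points of $S$ {\em marked}. A {\em placement} is an embedding of $D$ in $S^3$ that meets $U\cup J$ transversely and exactly at the marked points, with $b$ and $S_1$ on $J$. The next lemma is modeled on the homotopy invariance of clasper surgery modulo higher degree \cite[Section 4]{Habiro}.

\begin{lemma}\label{lem: placement}
Up to $(j+1)$-equivalence, the result of a $j$-move depends only on the abstract data, the signs of the intersections, and the cyclically ordered set of marked points on each component of $U\cup J$.
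\end{lemma}

\begin{proof}
Allow $D$ to meet $U\cup J$ in a finite set $Z$ of additional points. Perform the move on a subdisk $D'$ containing the marked points and missing $Z$, using $\pi_1(D'\setminus S)\cong\pi_1(D\setminus S)$. To compare two choices of subdisk, perturb $D$ near $Z$ to be transverse to the link. The two choices give loops $w',w''\in\pi_1(D\setminus(S\cup Z))$. Each dies when any $S_i$ is filled in, and they agree when $Z$ is filled in. So $w'^{-1}w''$ defines a $(j+1)$-move, with $S_{j+1}=Z$.

The $(j+1)$-equivalence class of the result is therefore independent of $D'$. A given $D'$ can be used for all nearby embeddings. Hence the class is constant along any path of embeddings for which $Z$ stays finite.

Given two placements as in the statement, slide the marked points along the link and tilt the disks, so that they have the same marked points and the same oriented tangent planes there. The space of embeddings $D\to S^3$ is connected. It fibers over the space of ordered configurations of points in $S^3$ with oriented tangent 2-planes, which is simply connected. Hence the fibers are connected. A generic path in the fiber joins the two placements, and $Z$ is finite at all times.
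\end{proof}

The following consequence is a version of the theorem of Murakami and Nakanishi \cite{MN}.

\begin{lemma}\label{lem: delta}
Two framed links that are homotopic in $E$ and have the same linking matrix are related by insertions of Borromean braids, each involving at least two strands of the link. All intermediate links have the same homotopy classes and linking matrix.
\end{lemma}

\begin{proof}
The links are related by crossing changes. By Lemma \ref{lem: placement} and (M2), the effect of a crossing change on a 2-equivalence class depends only on its sign and the components involved, and these operations commute. Since the linking matrices agree, they cancel. So the links are 2-equivalent.

For a 2-move, let $F=\pi_1(D\setminus S)$ and let $F_1$ be the normal closure of the generators at $S_1$. Then $w\in F_1\cap\gamma_2F=[F,F_1]$. So $w$ is a product of conjugates of elements $[y,y']^{\pm1}$, where $y,y'$ are generators and $y$ belongs to $S_1$. Each factor inserts a Borromean braid of the required kind.
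\end{proof}

The main step is that moves can be approximated by handle slides.

\begin{lemma}\label{lem: slide}
Let $J\cup J'\subset E$ be a framed link with $|J|=|J'|$. Suppose that $J'$ has zero linking matrix, that each component $J'_i$ bounds an embedded disk in $E$, and that ${\rm lk}(J_i,J'_l)=\delta_{il}$. Suppose $J\sim_1O$. Then for every $j$, the framed link $J$ is isotopic in $E_{J'}$ to a link $\hat J\subset E\setminus J'$ with $\hat J\sim_jO$ and ${\rm lk}(\hat J_i,J'_l)=\delta_{il}$.
\end{lemma}

Here the disks may meet $J$ and each other, and $J'$ is ignored in the relation $\sim_j$.

\begin{proof}
Suppose a simple $j$-move takes $J$ to $J^1$. We will find an isotopy in $E_{J'}$, preserving the linking numbers with $J'$, from $J$ to a link $J^+\sim_{j+1}J^1$. This suffices: if $J\sim_jO$, then by (M1) and (M2) we can treat the moves one at a time and reach a link $(j+1)$-equivalent to $O$. The lemma then follows by induction on $j$.

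Let the move have data $(D,b,S,w)$, with $S_1=\{q\}$ and $q\in J_i$. Let $\Delta\subset E$ be a disk bounded by $J'_i$ and transverse to $J$. Orient it so that $\Delta\cdot J_i$ is the sign of $q$. By Lemma \ref{lem: placement} we may assume that $q$ is a point of $\Delta\cap J_i$ of that sign. We may also assume that on each component of $J$ the marked points lie in a short arc containing no point of $\Delta$ other than $q$.

Form new data $D^+$ by identifying a small subdisk around $q$, disjoint from $w$, with $\Delta$, and marking all points of $\Delta\cap J$. These are data for a $j$-move with $S_1=\Delta\cap J$. Place $D^+$ by attaching thin bands to $\Delta$ that reach the other marked points and otherwise miss $U\cup J\cup J'$. Let $J^+$ be the result of the move.

Since $J'_i$ is 0-framed, in $E_{J'}$ we can replace $\Delta\subset D^+$ by a meridian disk of the surgery torus. This fills in the punctures $S_1$, after which $w$ is null-homotopic. So $J^+$ and $J$ are isotopic as framed links in $E_{J'}$. In the annulus $D^+\setminus\Delta$, the loop $w$ is homologous to a multiple of the longitude of $J'_i$. Hence the linking numbers with $J'$ are unchanged.

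It remains to compare $J^+$ with $J^1$. On each component of $J$, the points of $\Delta\cap J$ other than $q$ lie outside the short arc, and their signs sum to zero. If there are any, two of opposite sign are adjacent along $J$, with no marked point between them. Delete this pair from the data, and place the smaller data with the remaining marked points where they were. Push a thin finger out of the distinguished subdisk, and across $J$ at the position of the deleted pair. This creates two intersection points, and either order of their signs is obtained by choosing the side from which the finger starts.

We now have a placement of the larger data. It produces the same link as the placement of the smaller data, because $w$ avoids the subdisk. By Lemma \ref{lem: placement}, deleting the pair does not change the $(j+1)$-equivalence class of the result. Repeating this until only $q$ remains gives $J^+\sim_{j+1}J^1$.
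\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: sliding}]
Write $K=J\cup J'$. We first arrange that each component of $J'$ bounds a disk in $E$.

A null-homotopic knot $C\subset E$ has a spanning arc $\alpha$ such that the two other cycles of the theta graph $C\cup\alpha$ each bound a disk in $E$. This is clear when $C$ bounds a disk. It persists under a crossing change of $C$: slide the ends of the arc guiding the crossing change to different halves of $C$, and make that arc disjoint from $\alpha$. Neither of the two cycles is then affected.

Thicken such arcs to disjoint bands that split each $J'_i$ into knots $C_i,C'_i$, each bounding a disk in $E$. Passing the $i$-th band across $J'_l$ makes ${\rm lk}(C_i,J'_l)=0$ for $l\neq i$. Passing the bands across each other then makes ${\rm lk}(C_i,C_l)=0$, and twisting them makes ${\rm lk}(C_i,C'_i)=0$. Now all linking numbers among the new knots vanish. Give them framing zero, and let $m_i$ be a small 0-framed circle around the $i$-th band.

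Sliding $C_i$ over $C'_i$ and cancelling $C'_i$ against $m_i$ recovers $J'_i$. We may therefore replace $J'$ by $\bigcup(C_i\cup C'_i)$ and add the $m_i$ to $J$. The new $J$ and $J'$ have zero linking matrices. The matrix of linking numbers between them is unimodular, as one sees in the basis $C_i+C'_i,\,C'_i$. Slides among the components of $J$ make the link standard again, and all components remain null-homotopic.

By (M4), $J$ is 1-equivalent to a trivial link. By Lemma \ref{lem: slide}, we may assume it is $(d+1)$-equivalent to a trivial link, without changing the surgered manifold. Perform the $(d+1)$-moves away from $J'$, and carry $J'$ along in the isotopies. By (M3) and (T4), this changes the manifold by a $Y_d$-equivalence and preserves linking numbers.

Now $J$ is trivial, $J\cup J'$ is standard, and $J'$ is still null-homotopic. So the argument of the last paragraph applies with $J$ and $J'$ exchanged. It makes $J'$ trivial and changes $J$ only by isotopy in $E$.
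\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

Let $M_0=S^3_U$ be spin, and regard $E$ as a subset of $M_0$. Suppose $K\subset M_0$ is $k$-admissible, with signature divisible by 16. Without changing $(M_0)_K$, we may assume that
\begin{equation}\label{eq: normal}
K\ \text{is standard and its components lie in}\ \gamma_k\pi_1E .
\end{equation}
Indeed, $\pi_1E\to\pi_1M_0$ is onto, so the second condition is achieved by slides over $U$. The K3 surface has a Kirby diagram with only 2-handles \cite{GS}. Add split copies of this diagram or its mirror image to make the signature zero. An even unimodular form of signature zero is hyperbolic, so handle slides make $K$ standard.

To apply Proposition \ref{prop: sliding} we need to push $K$ down the lower central series. The next lemma does this at the cost of a $Y_{2k-2}$-equivalence, which accounts for the bound $\lfloor n/2\rfloor$ in the theorem.

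\begin{lemma}\label{lem: raise}
Let $K\subset M_0$ be $k$-admissible, with signature divisible by $16$. Then $(M_0)_K$ is $Y_{2k-2}$-equivalent to surgery on a $(k+1)$-admissible link in $M_0$ with signature divisible by $16$.
\end{lemma}

\begin{proof}
Assume \eqref{eq: normal}, with $K=J\cup J'$. Call an element $[\cdots[g_1,g_2],\dots,g_k]$ a {\em $k$-commutator}. These elements generate $\gamma_k$, and their set is closed under conjugation and inversion.

We may assume that each component of $K$ is a single $k$-commutator in $\pi_1E$. To see this, suppose the pair $(J_i,J'_i)$ represents $(gh,g')$, with $h$ a $k$-commutator. Add a 0-framed knot $C$ that represents $h$ and has linking number zero with all of $K$, together with its meridian $C'$. This does not change the surgery. Slide $J_i$ over $-C$, and $C'$ over $J'_i$. The link is again standard, with pairs representing $(g,g')$ and $(h,g')$. Repeat this for both entries of all pairs.

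For each pair, choose a tree in $E$ with $2k$ leaves, consisting of two branches that represent the two commutators. By (T1) and (T2), surgery on these trees is surgery on a standard link $K^0$ homotopic to $K$. Lemma \ref{lem: delta} gives a sequence $K^0,K^1,\dots,K^l=K$. Write $M^i=(M_0)_{K^i}$ and $\Gamma=\pi_1M_0/\gamma_{k+1}$. We claim that there are isomorphisms $\pi_1M^i/\gamma_{k+1}\cong\Gamma$ for which
\begin{equation}\label{eq: claim}
[M^i]-[M_0]\in\T_{2k}(\Gamma).
\end{equation}
For $i=0$ this is Lemma \ref{lem: Y}, since $k\leq2k-2$.

By Lemma \ref{lem: admissible}, the meridians of $K^i$ are central in $\pi_1M^i/\gamma_{k+1}$. Since $K^i$ is standard, the longitude relations in the proof of that lemma show that each meridian is a $k$-commutator in this group. Now $M^{i+1}$ is obtained from $M^i$ by surgery on a tree $T$ with three leaves, two of which are meridians of $K^i$ and of $K^{i+1}$. So $\pi_1V$ has abelian image in $\pi_1M^i/\gamma_{k+1}$, and $\pi_1V^T$ has abelian image in $\pi_1M^{i+1}/\gamma_{k+1}$.

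Because $D_T$ is the 3-torus, $\pi_1(M^i\cup_{\partial V} V^T)$ is obtained from $\pi_1M^i$ by abelianizing the image of $\pi_1V$. It is also obtained from $\pi_1M^{i+1}$ by abelianizing the image of $\pi_1V^T$. This identifies the two quotients by $\gamma_{k+1}$, and \eqref{eq: change} gives $[M^{i+1}]-[M^i]=[D_T]$.

Replace the two meridional leaves of $T$ by branches with $k$ leaves, representing the same $k$-commutators in $\Gamma$. By (T2), the new tree is equivalent to one with three leaves, which have the same images in $\Gamma$ as those of $T$. The induced spin structure on $V$ is also the same, since meridians and null-homologous 0-framed curves both inherit the bounding structure. So surgery on the new tree also changes the bordism class by $[D_T]$. It has $2k+1$ leaves, so $[D_T]\in\T_{2k}(\Gamma)$ by (T2) and Lemma \ref{lem: Y}. This proves \eqref{eq: claim}.

By Lemma \ref{lem: Y}, a $Y_{2k-2}$-equivalence makes $(M_0)_K$ spin bordant to $M_0$ over $\Gamma$. It preserves the quotient $\Gamma$ and the Rokhlin invariant, which equals that of $M_0$. Lemma \ref{lem: bordism} gives the required link.
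\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Put $d=n-1$, so that $c\leq d\leq2c$. Clearly (2) implies (3).

Assume (3). The embedded manifold satisfies (1) by Theorem \ref{thm: vanishing}. In the smooth case its Rokhlin invariant is zero, since $X$ has zero intersection form. Lifts of class $c$ depend only on $\pi/\gamma_{c+1}\pi$. Thus Lemma \ref{lem: Y} carries condition (1) across a $Y_d$-equivalence, together with the Rokhlin condition when $d\geq2$.

Assume (1), and let $P=\pi/\wt A$ and $Q=\pi/\wt B$. The map $\pi\to P\times Q$ is onto on $H_1$, hence onto. The map $\T_{d+2}(P\times Q)\to\T_{d+2}(P)\oplus\T_{d+2}(Q)$ is also onto, since $\Omega_3^{\rm Spin}=0$. By Lemma \ref{lem: Y}, after a $Y_d$-equivalence $[M]$ is zero in both $\Omega(P)$ and $\Omega(Q)$. Proposition \ref{prop: model} then gives $M=(M_0)_K$, where $U=U_1\cup U_2$ and $K$ is $(c+1)$-admissible.

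Suppose first that the signature of $K$ is divisible by 16, as it is under the Rokhlin condition. Since $2c\geq d$, each application of Lemma \ref{lem: raise} is a $Y_d$-equivalence. So we may assume \eqref{eq: normal} for some $k\geq d+1$. By (T1) and (T2), surgery on a tree with $k+1$ leaves, one of them a meridian, band sums a component of $K$ with any prescribed $k$-commutator. This is a $Y_d$-equivalence, and it preserves the linking matrix. Hence we may assume that the components of $K$ are null-homotopic in $E$.

By Proposition \ref{prop: sliding}, $M$ is $Y_d$-equivalent to 0-surgery on $(U_1\cup J)\cup(U_2\cup J')$, with $J$ and $J'$ each trivial in $E$. This is a union of two unlinks, so the surgery embeds smoothly in $S^4$.

The remaining case is signature $8$ modulo $16$. Add a split $E_8$ link to $K$. This replaces $M$ by $M\#\Sigma$, where $\Sigma$ is the Poincar\'e sphere. So $M\#\Sigma$ is $Y_d$-equivalent to some $M'\subset S^4$. Homology spheres modulo $Y_d$-equivalence form a group under connected sum \cite{Goussarov, Habiro}; let $\Sigma'$ be inverse to $\Sigma$. Then $M$ is $Y_d$-equivalent to $M'\#\Sigma'$. This manifold embeds in $S^4$, because every homology 3-sphere embeds locally flatly \cite{Freedman82}.
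\end{proof}

\begin{remark}\label{rem: limit}
Let $M$ be 0-surgery on the sum of two right-handed trefoils, with the spin structure that extends over the trace. Its Rokhlin invariant is zero. The subgroups $\pi$ and $\gamma_2\pi$ are lifts of every class, with quotients $1$ and $\Z$. The class of $M$ in $\Omega(\Z)=\Z/2$ is the Arf invariant of the knot, which is zero. So for every $d$, $M$ is $Y_d$-equivalent to a smooth submanifold of $S^4$. But $M$ embeds in no homology 4-sphere: one side would be a homology circle, forcing the signature of the knot to vanish.
\end{remark}

\section{Examples}\label{sec: examples}

We prove Theorem \ref{thm: examples} using the Bing doubles suggested in \cite{FK}. Fix $n\geq4$ and a prime $p\geq n$. Let $H=\F_p^6$, with basis $x_1,\dots,x_6$ and diagonal form $q$ with entries $(\epsilon_i)=(1,1,1,-1,-1,-1)$.

\subsection{The construction}
Let $H'$ be an $\F_p$-vector space. To a planar trivalent tree whose $n$ leaves $v$ are labeled by vectors $a_v\in H'$, associate the tensor $\sum_va_v\otimes\beta_v\in H'^{\otimes n}$. Here $\beta_v$ is the iterated bracket obtained by rooting the tree at $v$. Let $\mathcal D(H')$ be the span of these tensors. It is functorial in $H'$.

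Start with the 6-component unlink with framings $\epsilon_ip$. Surger it along trees with $n$ leaves, all of them meridians. The 0-framed longitudes $\ell_i$ of the resulting link lie in $\gamma_{n-1}$ of the link group. Its Milnor invariants of length $n$, reduced modulo $p$, form a tensor
\[
\mu=\sum_ix_i\otimes\ell_i\in H^{\otimes n}.
\]
Each tree contributes, up to sign, the tensor associated with it above \cite{HM, CST}. So every $\mu\in\mathcal D(H)$ occurs.

Let $M_\mu$ be surgery on a link realizing $\mu$. It has first homology $H$ and linking form $\pm q/p$. It is $Y_{n-2}$-equivalent to $\#^3(L(p,1)\#-L(p,1))$, which embeds smoothly in $S^4$ \cite{Zeeman}. By Theorem \ref{thm: main}, $M_\mu$ satisfies (1) in all orders less than $n$.

\subsection{Lifts of Lagrangians}

\begin{lemma}\label{lem: mu}
If a Lagrangian $A\subset H_1(M_\mu)$ has a lift of class $n-1$, then $\mu$ maps to zero in $\mathcal D(H/A)$.
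\end{lemma}

\begin{proof}
Let $F$ be free on the $x_i$. By Milnor's presentation \cite{Milnor}, $G=\pi/\gamma_n\pi$ is the quotient of $F/\gamma_nF$ by the relations $x_i^p\ell_i^{\epsilon_i}=1$. This is a finite $p$-group of class less than $p$, hence a regular $p$-group, and the $x_i^p$ are central. It follows that $\gamma_2G$ has exponent $p$ \cite[III.10]{Huppert}. So $G$ is a quotient of $\Phi=F/\big(\gamma_nF\cdot(\gamma_2F)^p\big)$.

By the Hall--Petrescu formula, $g\mapsto g^p$ is a homomorphism from $\Phi$ to its center. Let $\ell\colon\Phi\to\gamma_{n-1}\Phi$ be the homomorphism $x_i\mapsto\ell_i^{\epsilon_i}$. Then $G=\Phi/\Theta$, where $\Theta=\{g^p\ell(g):g\in\Phi\}$ is central. Since $H_1(\Phi)$ is torsion free, $\Theta\cap\gamma_2\Phi=1$.

Let $N\subset\Phi$ be the preimage of the lift, and let $a\in N$. The image of $a^p$ in $G$ lies in the lift and in $\gamma_2G$. By \eqref{eq: lift}, $\ell(a)\in[\Phi,N]\Theta$, and therefore $\ell(a)\in[\Phi,N]$. Choose $a_1,a_2,a_3\in N$ mapping to a basis of $A$. By \eqref{eq: lift} and nilpotence they normally generate $N/\Theta$. Hence $\ell(a)\in\ncl{a_1,a_2,a_3}$.

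The Magnus expansion maps $\Phi$ to the tensor algebra of $H$ modulo degrees $\geq n$. The elements $a_i-1$ have independent linear terms, so they are part of a free generating set of this truncated algebra. Thus there is a homomorphism to the truncated tensor algebra of $H/A$ that kills them and induces the projection in degree one. It kills $\ell(a)-1$, which is homogeneous of degree $n-1$ and is the contraction of $\mu$ with $q(a,\cdot)$. As $A$ is a Lagrangian, these functionals make up the dual of $H/A$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm: examples}}
First, $\dim\mathcal D(\F_p^3)\geq4$. Indeed, this space is graded by the multiplicities of three basis vectors $x,y,z$. If $x$ occurs once, the coefficient of $x$ in the first tensor factor can be any bracket of length $n-1$ in $y,z$. So the three permutations of the multidegree $(1,1,n-2)$ occur, and for $n\geq5$ so does $(1,2,n-3)$. For $n=4$, the tree with two branches $[x,y]$ gives a nonzero tensor of multidegree $(2,2,0)$, since $p$ is odd.

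For a dual pair of Lagrangians $A,B$, the map $\mathcal D(H)\to\mathcal D(H/A)\oplus\mathcal D(H/B)$ is onto. Its kernel therefore contains at most a fraction $p^{-8}$ of $\mathcal D(H)$. There are $2(p+1)(p^2+1)$ Lagrangians in $H$, each with $p^3$ dual Lagrangians, and
\[
2(p+1)(p^2+1)\,p^3<p^8 .
\]
So some $\mu$ lies in none of these kernels. By Lemma \ref{lem: mu}, no dual pair of Lagrangians in $H_1(M_\mu)$ has lifts of class $n-1$.

A $Y_{n-1}$-equivalence preserves $\pi/\gamma_n\pi$ together with the linking form. By Hantzsche's theorem and Theorem \ref{thm: vanishing}, $M_\mu$ fails condition (3) of Theorem \ref{thm: main} in order $n$. Hence it fails (1). \qed

\section{Questions}

\subsection{} The prime in Theorem \ref{thm: examples} grows with $n$. Does every order give a new obstruction among manifolds with first homology $(\Z/3)^6$, the group in the example of \cite{FK}?

\subsection{} By Proposition \ref{prop: lambda3}, in order three the invariant of a Lagrangian with quotient $(\Z/t)^r$, $t$ odd, is detected by cup products. For which rational homology spheres can condition (1) of Theorem \ref{thm: main} be expressed in all orders by Massey products with finite cyclic coefficients?

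\end{document}
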